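\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\title{\MakeUppercase{Optimal Geometric Spanners under Cascading Failures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the vertices of a geometric network fail one at a time, that after each failure we may abandon further vertices, and that failed and abandoned vertices are gone for good. For all constants $d\ge1$, $\epsilon>0$ and $t>1$, we show that any $n$ points in $\R^d$ admit a graph of maximum degree $O(\log^2 n)$ in which the remaining vertices always induce a $t$-spanner and $k$ failures remove at most $(1+\epsilon)k$ vertices. This is optimal: any graph with $m$ edges on an $n$-point grid can be wiped out entirely by $O((n+m)/\log^2 n)$ failures. More generally, $\Theta(n+(n/c)\log^2 n)$ edges are necessary and sufficient to limit the loss to $c\ge1+\epsilon$ vertices per failure. The constructions work in all doubling metrics.

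Our graphs are robust spanners whose paths use no harmed vertices, which answers a question of Bose, Dujmovi\'c, Morin, and Smid (SICOMP, 42(4):1720--1736, 2013). The lower bound shows that the sparsest published robust spanners, which withstand a single attack of linear size, collapse under a cascade of $o(n)$ failures.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, or in some other metric space, and let $G$ be a graph on $P$ in which each edge $pq$ has length $\dist(p,q)$. We call $G$ a \emph{$t$-spanner} of $S\subseteq P$ if
\[
  \dist_G(p,q)\le t\cdot\dist(p,q)\qquad\text{for all $p,q\in S$},
\]
where $\dist_G$ is the shortest-path distance in $G$. For constant $d$ and $t>1$, every $P\subset\R^d$ has a $t$-spanner with $O(n)$ edges. See \cite{ns} for constructions and applications.

Bose, Dujmovi\'c, Morin, and Smid \cite{bdms} call $G$ an \emph{$f(k)$-robust $t$-spanner} if each set $F$ of failed points has a superset $F^+$ of size at most $f(|F|)$ such that $G-F$ is a $t$-spanner of $P\setminus F^+$. They prove that $O(k)$-robustness can require $\Omega(n\log n)$ edges. Bose, Carmi, Dujmovi\'c, and Morin \cite{bcdm} achieve $(1+\epsilon)k$-robustness in $\R^d$ with $O(n\log^2n\log\log n)$ edges. Buchin, Har-Peled, and Ol\'ah \cite{bho} achieve it with $O(n\log n(\log\log n)^6)$ edges, and with $O(n\log n)$ edges when $d=1$. Filtser and Le \cite{fl} extend their result to doubling metrics.

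In this definition the points of $F^+\setminus F$ are promised nothing, yet they must keep relaying traffic for the others. If they leave the network then they harm further points, which may leave in turn, and robustness does not say where this cascade stops. Bose et al.\ \cite{bdms} raise this issue in their open problem on \emph{induced} spanners, which asks for $d$-dimensional constructions in which $G-F^+$ is itself a spanner. A network that runs for a long time needs one more thing: its failures do not all arrive together, so it must decide whom to give up without knowing the future.

The following game captures both requirements. There is a set $S$ of \emph{living} points, initially $P$. In each step an adversary, who sees $G$ and $S$, makes one living point \emph{fail}. A \emph{maintainer} may then \emph{abandon} any further living points. Failed and abandoned points are \emph{dead}, and never return to $S$. The induced graph $G[S]$ must be a $t$-spanner of $S$, initially and at the end of every step. No edges are ever added. We call $G$ a \emph{$c$-durable $t$-spanner} if the maintainer can play so that, for every $k$, at most $ck$ points are dead after $k$ steps. This is the analogue for spanners of expander pruning \cite{sw}.

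A $c$-durable spanner is $ck$-robust in the induced sense: present the points of $F$ in any order, skip those already dead, and let $F^+$ be the final set of dead points. We determine the number of edges that durability requires.

\begin{thm}\label{thm:upper}
Let $d\ge1$, $\epsilon>0$ and $t>1$ be constants, and let $P$ be an $n$-point subset of $\R^d$ or of any metric space of doubling dimension $d$. Then
\begin{enumerate}
\item[(a)] $P$ has a $(1+\epsilon)$-durable $t$-spanner of maximum degree $O(\log^2 n)$; and
\item[(b)] for every $c\ge1+\epsilon$, possibly depending on $n$, $P$ has a $c$-durable $t$-spanner with $O(n+(n/c)\log^2n)$ edges.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
Let $d,t,A\ge1$ be constants, let $N\ge2$, and let $P\subset[0,N)^d$ have at most $A$ points in each unit cube of the integer grid. For every $t$-spanner $G$ of $P$ with $m$ edges, and whatever the maintainer does, the adversary can make every point dead using $O((N^d+m)/\log^2N)$ failures.
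\end{thm}

For the grid $\{0,\ldots,N-1\}^d$, Theorem~\ref{thm:lower} says that a $c$-durable $t$-spanner satisfies $n\le c\cdot O((n+m)/\log^2n)$. Since also $m\ge n-1$, we get $m=\Omega(n+(n/c)\log^2n)$. Theorem~\ref{thm:upper} is therefore optimal for every $c$ and in every constant dimension. At one end of the trade-off, a constant loss per failure costs $\Theta(n\log^2n)$ edges. At the other, the best spanners of linear size lose $\Theta(\log^2n)$ points per failure.

Theorem~\ref{thm:upper}(a) gives a stronger guarantee than \cite{bcdm} with fewer edges. It uses more edges than the constructions in \cite{bho,fl}, and it has to. By Theorem~\ref{thm:lower}, when those graphs are built on a grid they are destroyed by $n/(\log n)^{1-o(1)}$ failures, however the abandoned points are chosen.

Here is an informal reason for the two logarithms. There are $\log n$ scales, so the maintainer can afford to give up only about a $1/\log n$ fraction of the points at each scale. It must therefore keep regions in which only a $1/\log n$ fraction of the points are living. Connecting two such regions takes about $\log n$ edges per point at that scale.

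The proof of Theorem~\ref{thm:upper} takes three ingredients from \cite{bcdm}: a centroid decomposition, expanders with small shadows, and density thresholds that vary with the level. The last of these originates in file maintenance \cite{ikr,willard}. We combine them with a tree cover of Filtser and Le \cite{fl}. The main new step is an analysis in which abandoned points are fed back as failures. It relies on small cliques, which we call atoms, to avoid a $\log\log n$ factor.

The proof of Theorem~\ref{thm:lower} is a recursive attack that uses earlier losses to isolate two small regions, and then forces the maintainer to give up one of them. Deterministic file maintenance also has an $\Omega(\log^2n)$ lower bound \cite{bks}, but we do not know a reduction between the two problems.

Section~\ref{sec:background} collects the tools we need, Section~\ref{sec:construction} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

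\section{Background}\label{sec:background}

\subsection{Expanders}

Let $H$ be a bipartite graph with sides $I$ and $J$. The \emph{shadow} of $U\subseteq I$ is the set of vertices of $J$ all of whose neighbours lie in $U$. Suppose that $I$ and $J$ are each partitioned into sets called \emph{atoms}, and fix $\eta>0$. A set $X$ is \emph{clumped} if, for every atom $Z$, either $X\cap Z=\emptyset$ or $|X\cap Z|\ge\eta|Z|$.

The next lemma follows from the usual random construction \cite{hlw}. Its first property is a version of the shadow lemma of \cite{bcdm}. Its second property concerns only clumped sets, and this is why the degree has no $\log(1/\delta)$ factor.

\begin{lem}\label{lem:expander}
Let $0<\delta\le\eta\le1/10$, $M=\lceil1/\delta\rceil$ and $\Delta=\lceil45/(\eta^2\delta)\rceil$. Let $I$ and $J$ be disjoint non-empty sets with $|J|\le2|I|$ and $|I|\le2^\Delta$, each partitioned into atoms whose sizes lie in $(M/3,M]$. There is a bipartite graph with sides $I$ and $J$, of maximum degree at most $12\Delta$, with the following properties:
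\begin{enumerate}
\item[(PR1)] Every $U\subseteq I$ with $|U|\le|I|/2$ has a shadow of size at most $\delta|U|$.
\item[(PR2)] Any two clumped sets $X\subseteq J$ and $Y\subseteq I$ with $|X|,|Y|\ge\delta|I|$ are joined by an edge.
\end{enumerate}
\end{lem}

\begin{proof}
Each vertex of $J$ picks $\Delta$ neighbours in $I$, uniformly and independently. A vertex of $I$ is picked at most $2\Delta$ times in expectation. By a Chernoff bound, some degree exceeds $12\Delta$ with probability at most $|I|2^{-12\Delta}<1/4$.

For (PR1), fix $1\le u\le|I|/2$, and put $\rho=|I|/u\ge2$ and $s=\lfloor\delta u\rfloor+1>\delta u$. The probability that some set of size $u$ has $s$ vertices in its shadow is at most
\[
 \binom{|I|}{u}\binom{|J|}{s}\rho^{-\Delta s}
 \le(e\rho)^{s/\delta}\left(\frac{2e\rho}{\delta}\right)^s\rho^{-\Delta s}
 \le(e\rho)^{2s/\delta}\rho^{-\Delta s}
 \le\rho^{-3s/\delta}\le8^{-u}.
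\]
Here we used $2/\delta\le(e\rho)^{1/\delta-1}$, $e\rho\le\rho^3$ and $\Delta\ge9/\delta$. The sum over $u$ is at most $1/7$.

For (PR2), put $r=\lceil\delta|I|/M\rceil$. If $X$ and $Y$ violate (PR2), then each meets at least $r$ atoms. Restricting each to $r$ of these atoms gives sets $X'$ and $Y'$ with no edge between them and with
\[
  |X'|,|Y'|\ge\eta Mr/3\ge\eta\delta|I|/3 .
\]
Each side has at most $6|I|/M\le6Mr$ atoms. The number of choices for $(X',Y')$ is therefore at most $((6eM)^r2^{Mr})^2\le e^{4Mr}$, since $M\ge10$. For each choice, the probability that there is no edge is at most $\exp(-\Delta|X'||Y'|/|I|)\le e^{-5Mr}$. So (PR2) fails with probability less than $1/4$, and the three failure probabilities sum to less than $1$.
\end{proof}

\subsection{Doubling Metrics and Tree Covers}

A metric space has \emph{doubling dimension} at most $d$ if every ball can be covered by $2^d$ balls of half its radius. Subsets of such a space, and subsets of $\R^d$, have doubling dimension $O(d)$. We use the standard \emph{packing bound}: a ball of radius $O(r)$ contains $O(1)$ points at pairwise distance at least $r$.

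For a node $v$ of a rooted tree, $L(v)$ is the set of leaves in the subtree of $v$. The following is the ultrametric cover theorem of \cite{fl}.

\begin{thm}[Filtser and Le 2022]\label{thm:fl}
Let $P$ be a finite metric space of doubling dimension $d$ and let $\gamma>0$ be sufficiently small. There are $\gamma^{-O(d)}$ rooted trees with leaf set $P$, in which each node $v$ has $\gamma^{-O(d)}$ children and a label that is at least $\diam(L(v))$, such that
\begin{enumerate}
\item the label of each non-root node is at most $\gamma$ times the label of its parent; and
\item for all distinct $p,q\in P$, in at least one tree the lowest common ancestor of $p$ and $q$ has label at most $(1+\gamma)\dist(p,q)$.
\end{enumerate}
\end{thm}

Let $T$ be a binary tree with leaf set $P$ in which every internal node has two children, let $G$ be a graph on $P$, and let $S\subseteq P$. A node with children $a$ and $b$ is \emph{broken} if $L(a)\cap S$ and $L(b)\cap S$ are both non-empty and $G$ has no edge between them. The next lemma is the familiar argument for well-separated pairs \cite{ck}, arranged in trees as in \cite{admss}.

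\begin{lem}\label{lem:trees}
For constants $d$ and $t>1$, every finite metric space $P$ of doubling dimension $d$ has a family $\mathcal T$ of $O(1)$ such binary trees with the following property. For any $G$ and $S$, if no tree of $\mathcal T$ has a broken node, then $G[S]$ is a $t$-spanner of $S$.
\end{lem}

\begin{proof}
Let $\sigma=(t-1)/(2t+2)$ and apply Theorem~\ref{thm:fl} with a constant $\gamma\le\sigma/2$. Number the children of every node. For each tree and each pair $i<j$ of child numbers, make a binary tree as follows. Replace every internal node by a binary tree on its children, in which children $i$ and $j$ are siblings if both exist. This gives $O(1)$ trees. For distinct $p,q\in P$, one of them has siblings $a$ and $b$ with $p\in L(a)$, $q\in L(b)$, and
\[
  \diam(L(a)),\ \diam(L(b))\le\gamma(1+\gamma)\dist(p,q)\le\sigma\dist(p,q).
\]
If $p,q\in S$, then $G$ has an edge $xy$ with $x\in L(a)\cap S$ and $y\in L(b)\cap S$. By induction on distance, $G[S]$ has paths from $p$ to $x$ and from $y$ to $q$, each of length at most $t\sigma\dist(p,q)$. The resulting path from $p$ to $q$ has length at most $(2t\sigma+1+2\sigma)\dist(p,q)=t\dist(p,q)$.
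\end{proof}

Taking one edge for each internal node recovers the known fact that $P$ has an ordinary $t$-spanner with $O(|P|)$ edges.

\section{The Construction}\label{sec:construction}

Let $\mathcal T$ be the family from Lemma~\ref{lem:trees}, and set
\[
 h=\lceil\log_{3/2}n\rceil,\qquad
 \eta=\frac{\epsilon}{31(1+\epsilon)|\mathcal T|},\qquad
 \delta=\frac{\eta}{h}.
\]
Let $M$ and $\Delta$ be as in Lemma~\ref{lem:expander}; both are $O(\log n)$. In proving part~(a) we assume $n>M$, since otherwise the complete graph will do. We write $F^+=P\setminus S$ for the current set of dead points, and we call a set \emph{dead} if it contains no living point. The proof has four steps:
\begin{enumerate}
\item For each $T\in\mathcal T$ we build a graph $G_T$. The spanner $G$ is the union of these graphs.
\item For each $T$ we give two rules for abandoning points. When neither applies, $T$ has no broken node.
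\item We show that the rules of one tree account for at most a $31\eta$ fraction of $F^+$, no matter why the other points of $F^+$ died. This is what stops the cascade, and it proves part~(a).
\item We obtain part~(b) by applying part~(a) to a subset of $P$.
\end{enumerate}

\subsection{Cutting a Tree into Pieces}

Fix $T\in\mathcal T$. We recursively cut $T$ into connected sets of nodes, called \emph{pieces}. The \emph{points} of a piece are the leaves of $T$ that it contains. Sizes such as $|Q|$ count only points.

The whole of $T$ is the piece of depth $0$. A piece with at most $M$ points is an \emph{atom} and is not cut. Any other piece $Q$ has a node $u$ such that the set $I(Q)$, consisting of $u$ and its descendants in $Q$, satisfies $|Q|/3\le|I(Q)|\le2|Q|/3$.\footnote{Walk down from the top of $Q$, always to the child with more points of $Q$ below it, and stop when that number is at most $2|Q|/3$. Each step keeps at least half of the points.} We cut $Q$ into the \emph{inner} piece $I(Q)$ and the \emph{outer} piece $J(Q)=Q\setminus I(Q)$, whose depth is one more than that of $Q$.

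Any two pieces are nested or disjoint, and every piece has depth at most $h$. The atoms partition the nodes of $T$, and their sizes lie in $(M/3,M]$.

The graph $G_T$ contains a clique on the points of each atom. For every other piece $Q$, it contains the graph of Lemma~\ref{lem:expander} between the points of $I(Q)$ and the points of $J(Q)$. The maximum degree of $G$ is therefore at most $|\mathcal T|(M+12\Delta h)=O(\log^2n)$.

\subsection{Abandoning Points}

The first rule gives up a piece in which too few points are left. Its threshold depends on the depth, and it ignores the deaths that it caused itself. Let $E_T$ consist of all dead points except those abandoned by Rule~1 for $T$. Thus $E_T$ includes the failed points and all points abandoned on behalf of other trees, and it never shrinks. Let $\theta_i=2\eta-i\delta$, so that $\eta\le\theta_i\le2\eta$ for $0\le i\le h$.

\begin{quote}
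\textbf{Rule 1.} If a piece $Q$ of depth $i$ is not dead and $|Q\setminus E_T|\le\theta_i|Q|$, then abandon all living points of $Q$.
\end{quote}

\begin{clm}\label{clm:thick}
Whenever Rule~1 for $T$ does not apply, each piece $Q$ that is not dead has more than $\delta|Q|$ living points, and each atom $Z$ that is not dead has more than $\eta|Z|$ living points.
\end{clm}

\begin{proof}
Let $Q$ have depth $i$, so $|Q\setminus E_T|>\theta_i|Q|$. Each dead point of $Q\setminus E_T$ lies in a piece $Q'$ to which Rule~1 has been applied. Since $Q'$ is dead and $Q$ is not, $Q'$ is properly contained in $Q$. Hence $|Q'\setminus E_T|\le(\theta_i-\delta)|Q'|$. Summing over the maximal such pieces $Q'$ shows that $Q\setminus E_T$ has at most $(\theta_i-\delta)|Q|$ dead points. If $Q$ is an atom, then there is no such $Q'$ and all of $Q\setminus E_T$ is living.
\end{proof}

The second rule deals with broken nodes. We first locate a piece that is responsible for such a node.

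\begin{clm}\label{clm:locate}
If $v$ is broken, then there are a piece $Q$, not an atom, and a naming $a,b$ of the children of $v$ such that
\begin{enumerate}
\item[(i)] $v\in J(Q)$, and $I(Q)$ lies in the subtree of $a$;
\item[(ii)] $L(a)\cap J(Q)$ is dead, and $I(Q)$ is not; and
\item[(iii)] $X=L(b)\cap J(Q)\cap S$ is non-empty and has no edge to $I(Q)\cap S$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $Q$ be the smallest piece that contains $v$ and a living point below each child of $v$. It is not an atom, because atoms are cliques. If $v$ were in $I(Q)$, then all its descendants in $Q$ would be too, contradicting minimality. So $v\in J(Q)$. By minimality again, $v$ has a child $a$ for which $L(a)\cap J(Q)$ is dead, and so $L(a)$ has a living point in $I(Q)$. The top node of $I(Q)$ is an ancestor of that point, and it is neither $v$ nor an ancestor of $v$. It therefore lies in the subtree of $a$. This proves (i) and (ii). The living points of $L(b)\cap Q$ all lie in $J(Q)$, so (iii) holds because $v$ is broken.
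\end{proof}

\begin{quote}
\textbf{Rule 2.} If Rule~1 for $T$ does not apply and $T$ has a broken node $v$, then take $Q$ and $X$ as in Claim~\ref{clm:locate} and abandon $X$. We say that the rule is \emph{applied at $(Q,v)$}.
\end{quote}

After each failure, the maintainer applies the rules of all the trees, in any order, until none applies. This terminates because each application abandons a living point. At that moment no node is broken, so $G[S]$ is a $t$-spanner of $S$ by Lemma~\ref{lem:trees}.

\subsection{Counting the Losses}

Fix a tree $T$ and any moment of the game. All counts below refer to the history up to this moment.

\begin{clm}\label{clm:rule1}
Rule~1 for $T$ has abandoned at most $2\eta|F^+|$ points.
\end{clm}

\begin{proof}
The maximal pieces $Q$ to which the rule has been applied are disjoint and dead. Every point that the rule abandoned lies in $Q\setminus E_T$ for one of them, and $|Q\setminus E_T|\le2\eta|Q|$.
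\end{proof}

Rule~2 takes more work. For a piece $Q$ at which it has been applied, let $X_Q$ be the set of all points abandoned in those applications. Let $Y_Q$ be the set of points of $I(Q)$ that were living just before the last of them. The points of $Y_Q$ were also living at the earlier applications, so there is no edge between $X_Q$ and $Y_Q$. By Claim~\ref{clm:thick}, $Y_Q$ is clumped and $|Y_Q|>\delta|I(Q)|$.

Call $Q$ \emph{depleted} if $|Y_Q|<|I(Q)|/2$. When $Q$ is not depleted, (PR1) will bound $X_Q$. When it is depleted, (PR2) will bound the clumped part of $X_Q$. What remains is a few points in each of several atoms. Define a \emph{nick} to be a pair $(Q,Z)$ in which $Q$ is depleted and $Z$ is an atom with
\[
  0<|X_Q\cap Z|<\eta|Z| .
\]
An atom lies in up to $h$ larger pieces, and we could not afford a nick from each of them. The next claim shows that there are far fewer.

\begin{clm}\label{clm:nicks}
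There are at most $27|F^+|/M$ nicks.
\end{clm}

\begin{proof}
Let $\alpha$ be the number of dead atoms and $\beta$ the number of depleted pieces. Then $\alpha\le3|F^+|/M$. If $Q$ is depleted, more than half the points of $I(Q)$ are dead. The maximal pieces of this form are disjoint, so together they have at most $2|F^+|$ points. They therefore contain at most $6|F^+|/M$ atoms and at most $12|F^+|/M$ pieces. Since $I(Q)$ determines $Q$, we get $\beta\le12|F^+|/M$. It now suffices to show that there are at most $\alpha+2\beta$ nicks.

For each nick $(Q,Z)$, choose an application of Rule~2, at $(Q,v)$ say, that abandoned a point of $Z$. Call it the \emph{witness} of the nick. Note that $Z\subseteq J(Q)$. We also have $v\in Z$. Otherwise the connected set $Z$ would lie in the subtree of the child $b$, so this application would abandon all living points of $Z$, and by Claim~\ref{clm:thick} there are more than $\eta|Z|$ of them.

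Call a nick $(Q,Z)$ \emph{closed} if at some moment $Z$ was dead and $I(Q)$ was not. \emph{For each $Q$, at most one nick is not closed.} Indeed, the witnesses of the nicks of $Q$ are applied at distinct ancestors of the top node of $I(Q)$. Let $v'$ be the highest of these, and let $a'$ be its child in the direction of $I(Q)$. The atom $Z$ of any other nick of $Q$ meets the subtree of $a'$ and does not contain $v'$, so it lies in that subtree. By Claim~\ref{clm:locate}(ii), when the rule was applied at $(Q,v')$, the atom $Z$ was dead and $I(Q)$ was not.

It remains to show that there are at most $\alpha+\beta$ closed nicks. For a closed nick $(Q,Z)$ with witness $(Q,v)$, consider the path of $T$ from $v$ down to the top node of $I(Q)$. The edge along which this path leaves $Z$ is the \emph{exit} of the nick.

\emph{Distinct closed nicks have distinct exits.} The exit determines the atom, so suppose that $(Q,Z)$ and $(Q',Z)$ are closed nicks with the same exit $e$ and $Q\ne Q'$. Both pieces contain $Z$, so we may assume $Q\subset Q'$. Since $Z\subseteq J(Q')$, this gives $Q\subseteq J(Q')$. Thus $I(Q)$ lies in $J(Q')$ and below $e$. By Claim~\ref{clm:locate}(ii), $I(Q)$ was already dead just before the witness of $(Q',Z)$, when $Z$ was not yet dead. Points never revive, so this contradicts the assumption that $(Q,Z)$ is closed.

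\emph{There are at most $\alpha+\beta$ exits.} Mark the top node of every dead atom, and the top node of $I(Q)$ for every depleted $Q$. Map each exit $e$ to the first marked node $x$ that follows it on its path. The upper end of $e$ is in a dead atom. No node strictly between that end and $x$ is in a dead atom, since the top node of such an atom would be an earlier marked node on the path. So $e$ can be recovered by walking up from $x$ to the first proper ancestor that lies in a dead atom. The map is therefore injective.
\end{proof}

\begin{clm}\label{clm:rule2}
Rule~2 for $T$ has abandoned at most $29\eta|F^+|$ points.
\end{clm}

\begin{proof}
Consider a piece $Q$ at which the rule has been applied, and write $I=I(Q)$. The set $X_Q$ lies in the shadow of $I\setminus Y_Q$, and all points of $I\setminus Y_Q$ are dead. If $Q$ is not depleted, then (PR1) gives $|X_Q|\le\delta|I\cap F^+|$.

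If $Q$ is depleted, remove from $X_Q$ its points in $Z$, for every nick $(Q,Z)$. The remaining set is clumped and has no edge to $Y_Q$. By (PR2), its size is less than $\delta|I|\le2\delta|I\cap F^+|$.

Each point lies in at most $h$ inner pieces, and each nick accounts for fewer than $\eta M$ points. By Claim~\ref{clm:nicks},
\[
  \sum_Q|X_Q|\le2\delta h|F^+|+\eta M\cdot\frac{27|F^+|}{M}=29\eta|F^+| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Every dead point either failed or was abandoned by a rule of some tree. After $k$ failures, Claims~\ref{clm:rule1} and~\ref{clm:rule2} give
\[
  |F^+|\le k+31\eta|\mathcal T||F^+|=k+\frac{\epsilon}{1+\epsilon}|F^+|,
\]
so $|F^+|\le(1+\epsilon)k$. With $k=0$, the same argument shows that no rule applies before the first failure, so $G$ itself is a $t$-spanner. We have already checked the degree bound and the stretch at the end of each step.
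\end{proof}

\subsection{Trading Edges for Losses}

To prove part~(b), we group the points into parts of size $O(c)$ that live and die as units. Nearby parts are joined by ordinary spanners. All other traffic goes through a constant number of \emph{portals} in each part, and only the portals need a durable spanner.

\begin{lem}\label{lem:parts}
For constants $d$ and $0<\sigma<1$ there is a constant $\mu$ with the following property. Let $P$ be an $n$-point metric space of doubling dimension $d$ and let $1\le\lambda\le n$ be an integer. Then $P$ has a partition into $O(n/\lambda)$ parts, each with at most $\mu\lambda$ points, at most $\mu$ of which are designated as portals. There is also a set $\mathcal N$ of $O(n/\lambda)$ pairs of parts, including each part paired with itself. If the parts of $p$ and $q$ do not form a pair in $\mathcal N$, then they contain portals $p'$ and $q'$, respectively, with
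\[
 \dist(p,p')+\dist(p',q')+\dist(q',q)\le(1+\sigma)(1+2\sigma)\dist(p,q).
\]
\end{lem}

\begin{proof}
Put $K=20/\sigma$.

\emph{Centres.} We begin with a density net, as in \cite{cdg}. Around each point take the smallest closed ball that contains at least $\lambda$ points of $P$. Scan these balls by increasing radius, and select each ball that shares no point of $P$ with a previously selected one. Let $C$ be the set of centres of the selected balls, and let $r(p)=\dist(p,C)$. Then $|C|\le n/\lambda$, and $r(p)$ is at most twice the radius of the ball around $p$. So fewer than $\lambda$ points are at distance less than $r(p)/2$ from $p$.

\emph{Sites.} Order $C$ by farthest-point insertion \cite{gonzalez}. Let $\ell(z)$ be the distance from $z$ to the centres that precede it, with $\ell(z)=\infty$ for the first centre. For an integer $i$, let $C_i=\{z\in C:\ell(z)\ge2^i\}$. The points of $C_i$ are at pairwise distance at least $2^i$, and every centre is at distance less than $2^i$ from $C_i$.

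A \emph{site} of level $i$ is a pair $(z,i)$ with $z\in C_i$. Assign each $p\notin C$ to a site $(z,i)$ with $2^i\le r(p)<2^{i+1}$ and $\dist(p,z)<3\cdot2^i$. The points of one site can be split into $O(1)$ sets of diameter less than $2^{i-1}$, so there are $O(\lambda)$ of them.

Call $(z,i)$ \emph{crowded} if some centre $y$ satisfies $2^i/K\le\dist(y,z)\le K2^i$. There are $O(|C|)$ crowded sites. To see this, let $j=\lfloor\log_2(2^i/K)\rfloor$ and take $y'\in C_j$ with $\dist(y,y')<2^j$. Then $y'$ and $z$ are distinct points of $C_j$, at distance at most $(K+1)2^i$. Charge the site to the later of the two, $x$. We have $\ell(x)=\Theta(2^i)$ and $\dist(x,z)=O(2^i)$, so by the packing bound each centre is charged $O(1)$ times.

\emph{Parts.} Each centre is a part by itself. The points of each non-empty crowded site form a part. For each centre $z$, list the non-empty uncrowded sites $(z,i)$ by level. Cut this list greedily into runs with $O(\lambda)$ points each, so that all but the last have at least $\lambda$ points. The points of each run form a part. There are $O(n/\lambda)$ parts in all.

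Call two sites $(z,i)$ and $(z',i')$ with $i\le i'$ \emph{adjacent} if $2^{i'}\le K2^i$ and $\dist(z,z')\le K2^i$. Let $\mathcal N$ contain each part paired with itself, and all pairs of parts that contain points of adjacent sites. Each site is adjacent to $O(1)$ sites, so crowded sites contribute $O(n/\lambda)$ pairs. If two adjacent sites are uncrowded, then $z=z'$, since otherwise $2^i\le\dist(z,z')\le K2^i$. Their runs are then at most $\log_2K$ places apart in the list of $z$. Hence $|\mathcal N|=O(n/\lambda)$.

\emph{Portals.} A centre is its own portal. In any other part, let $i_0$ be the lowest level of a site. As portals, take a maximal set with pairwise distances at least $\sigma2^{i_0}/2$ among the points of the part whose level $i$ satisfies $2^i\le K2^{i_0}$. By the packing bound there are $O(1)$ of them. We claim that, for each point $p$ and each centre $y$, the part of $p$ has a portal $p'$ with
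\begin{equation}\label{eq:portal}
  \dist(p,p')+\dist(p',y)\le(1+\sigma)\dist(p,y).
\end{equation}
It suffices to find a portal within distance $\sigma\dist(p,y)/2$ of $p$ or of $y$. If $p$ is a centre, take $p'=p$. Otherwise let $(z,i)$ be the site of $p$, so that $\dist(p,y)\ge2^i$. If $2^i\le K2^{i_0}$, then there is a portal within $\sigma2^{i_0}/2$ of $p$.

If $2^i>K2^{i_0}$, then the part is a run, so $(z,i)$ is uncrowded. Let $p'$ be a portal within $\sigma2^{i_0}/2$ of a point of level $i_0$. Then $\dist(p',z)\le4\cdot2^{i_0}<4\cdot2^i/K$. There are two cases:
\begin{itemize}
\item If $\dist(y,z)<2^i/K$, then $\dist(p',y)\le5\cdot2^i/K\le\sigma\dist(p,y)/2$.
\item If $\dist(y,z)>K2^i$, then $\dist(p,p')\le4\cdot2^i\le\sigma(K-3)2^i/2\le\sigma\dist(p,y)/2$.
\end{itemize}
This proves \eqref{eq:portal}.

Finally, consider distinct points $p$ and $q$. Suppose that $r(p),r(q)>\sigma\dist(p,q)$, and let their sites be $(z,i)$ and $(z',i')$, where $i\le i'$ without loss of generality. Then $r(q)\le r(p)+\dist(p,q)\le2r(p)/\sigma$, so $2^{i'}\le4\cdot2^i/\sigma$. Also,
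\[
  \dist(z,z')\le3\cdot2^i+2^{i+1}/\sigma+3\cdot2^{i'}\le17\cdot2^i/\sigma .
\]
So the sites are adjacent and the parts form a pair in $\mathcal N$. If the parts do not form such a pair, we may therefore assume that some centre $y$ has $\dist(q,y)\le\sigma\dist(p,q)$. Apply \eqref{eq:portal} to $(p,y)$ and to $(q,y)$. The sum in the lemma is then at most $(1+\sigma)(\dist(p,y)+\dist(q,y))\le(1+\sigma)(1+2\sigma)\dist(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Choose constants $t'>1$ and $0<\sigma<1$ with $t'(1+\sigma)(1+2\sigma)\le t$, and let $\mu$ be given by Lemma~\ref{lem:parts}. If $c<2\mu$, then part~(a) suffices. Otherwise apply the lemma with $\lambda=\min\{n,\lfloor c/(2\mu)\rfloor\}$.

For each pair in $\mathcal N$, take an ordinary $t'$-spanner of the union of its two parts, with $O(\lambda)$ edges. On the $O(n/\lambda)$ portals, take a $(1+1/(2\mu))$-durable $t'$-spanner $G_0$ from part~(a). The union $G$ of these graphs has $O(n+(n/\lambda)\log^2n)=O(n+(n/c)\log^2n)$ edges.

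The maintainer simulates the game on $G_0$. When a point fails, it marks the part of that point. While some marked part has a portal that is living in the simulation, it makes that portal fail in the simulation, and marks the part of every portal that is abandoned in response. It then abandons all living points of marked parts.

Suppose that, after $k$ real failures, $a$ portals have been abandoned in the simulation. At most $k+a$ parts are marked, so there have been at most $\mu(k+a)$ simulated failures. By the durability of $G_0$, $a\le(k+a)/2$, that is, $a\le k$. Hence at most $2k\mu\lambda\le ck$ points are dead.

At the end of each step, $S$ is the union of the unmarked parts, and the portals living in the simulation are exactly those in $S$. Let $p,q\in S$. If their parts form a pair in $\mathcal N$, then the spanner of that pair is intact. Otherwise, go from $p$ to $p'$ inside the part of $p$, from $p'$ to $q'$ in what remains of $G_0$, and from $q'$ to $q$ inside the part of $q$. This path has length at most $t'(1+\sigma)(1+2\sigma)\dist(p,q)\le t\dist(p,q)$.
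\end{proof}

\section{The Lower Bound}\label{sec:lower}

The adversary \emph{clears} a region by playing until all its points are dead. To clear a cube, it picks two small subcubes $Y_1$ and $Y_2$ near the centre and recursively clears everything else. It then destroys the edges between $Y_1$ and $Y_2$. The maintainer has to give up one of the two subcubes, and the adversary clears the other.

If each subcube occupies a fraction $a$ of the cube, this saves about a fraction $a$ of the work. For random subcubes, it costs only about a fraction $a^2$ of the edges at this scale. With $a\approx1/\log n$, the savings over all scales add up to a constant factor, while the edges cost about $m/\log^2n$. One difficulty is that the maintainer chooses which subcube to give up, and the work may be spread unevenly. We handle this with a slightly concave potential.

\subsection{Weighing Cubes}

Let $b>4t\sqrt d+2$ be an even constant, let $B=b^d$, and redefine $h=\lceil\log_bN\rceil$. A \emph{cube of level $j$} is a translate of $[0,b^j)^d$ by a vector in $b^j\mathbb Z^d$. It is the disjoint union of $B$ \emph{children} of level $j-1$. Theorem~\ref{thm:lower} is trivial when $N$ is bounded. We may therefore assume that $h$ is large enough that $\zeta=1/\ln h$ satisfies
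\begin{equation}\label{eq:large}
  \zeta\le\frac12,\qquad \sqrt h\ge320B,\qquad \frac{\log_2h}{\sqrt h}\le\frac{\zeta}{64B}.
\end{equation}

For a cube $C$, let $w(C)$ be $\vol(C)$ plus the number of edges of the original graph $G$ with both ends in $C$. Define
\[
  \Psi(C)=w(C)^{1-\zeta}\vol(C)^{\zeta},
\]
so that $\vol(C)\le\Psi(C)\le w(C)$. Let $R\subseteq C$ be a cube, and put $x=w(R)/w(C)$ and $y=\vol(R)/\vol(C)$. The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
  \frac{\Psi(R)}{\Psi(C)}=x^{1-2\zeta}(\sqrt{xy})^{2\zeta}
  \le(1-\zeta)x+\zeta y-\zeta(\sqrt x-\sqrt y)^2 .
\end{equation}
Over disjoint subcubes of $C$, the values of $x$ sum to at most $1$, and so do the values of $y$. In particular, the potentials of disjoint subcubes of $C$ sum to at most $\Psi(C)$.

\subsection{Clearing a Cube}

Let $\Gamma=\max\{A,\,2e^4(640B^2)^2\}$, and let $\kappa_j=\Gamma h^2/j^4$.

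\begin{clm}\label{clm:clear}
Let $C$ be a cube of level $j$, where $1\le j\le h$. From any position in which $G[S]$ is a $t$-spanner of $S$, the adversary can clear $C$ with at most $\kappa_j\Psi(C)$ failures.
\end{clm}

\begin{proof}
We use induction on $j$. Making the points of $C$ fail one by one costs at most $A\vol(C)$. This is good enough if $j\le\sqrt h$, because then $\kappa_j\ge\Gamma$. It is also good enough if $w(C)\ge h^4\vol(C)$, because then $\Psi(C)\ge h^2\vol(C)$, while $\kappa_j\ge\Gamma/h^2$. So assume that $j>\sqrt h$ and $w(C)<h^4\vol(C)$. The latter implies
\begin{equation}\label{eq:compare}
  \Psi(C)\ge h^{-4\zeta}w(C)=e^{-4}w(C).
\end{equation}

Let $s$ be the largest integer with $B^s\le j/320$. By \eqref{eq:large}, we have $s\ge1$ and $s/j\le\zeta/(64B)\le1/8$. Since $(1-z)^{-4}\le1+8z$ for $0\le z\le1/8$,
\begin{equation}\label{eq:kappa}
  \kappa_{j-i}\le(1+8i/j)\kappa_j\qquad\text{for $1\le i\le s$}.
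\end{equation}
Call the $B^s$ subcubes of $C$ of level $j-s$ \emph{cells}. A cell $R$ is \emph{poor} if $w(R)<B^{-s}w(C)/4$, and \emph{rich} otherwise. There are two cases.

\medskip\noindent
\emph{Case 1: at least $B^{s-1}/2$ cells are poor.} The adversary clears the cells one after another. For a poor cell, $(\sqrt x-\sqrt y)^2\ge y/4$ in \eqref{eq:amgm}, and the poor cells fill at least a $1/(2B)$ fraction of $C$. By induction and \eqref{eq:kappa}, the number of failures is at most
\[
  \left(1+\frac{8s}{j}\right)\kappa_j\left(1-\frac{\zeta}{8B}\right)\Psi(C)\le\kappa_j\Psi(C).
\]

\medskip\noindent
\emph{Case 2: fewer than $B^{s-1}/2$ cells are poor.} Let $C_1$ and $C_2$ be two children of $C$ that have the centre of $C$ as a corner, and let $g$ be the number of edges of $G$ between them. Each contains $B^{s-1}$ cells, more than half of them rich. Take rich cells $Y_1\subseteq C_1$ and $Y_2\subseteq C_2$, to be specified below. Starting from $C$, repeatedly replace any cube that properly contains $Y_1$ or $Y_2$ by its children. This yields a partition $\mathcal R$ of $C$ into cubes, two of which are $Y_1$ and $Y_2$. The adversary proceeds as follows:
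\begin{enumerate}
\item Clear every cube of $\mathcal R$ other than $Y_1$ and $Y_2$.
\item While some edge joins a living point of $Y_1$ to a living point of $Y_2$, make one of its ends fail.
\item Clear whichever of $Y_1$ and $Y_2$ is not yet dead.
\end{enumerate}

After the second stage, at least one of $Y_1$ and $Y_2$ is dead. Suppose instead that $p\in Y_1$ and $q\in Y_2$ are living. The first edge by which a path in $G[S]$ from $p$ to $q$ leaves $Y_1$ must end outside $C$. The path therefore has length at least $(b/2-1)b^{j-1}$. This exceeds $2t\sqrt d\,b^{j-1}\ge t\dist(p,q)$, contradicting the rules of the game.

Let $Y\in\{Y_1,Y_2\}$ be a cell that is dead after the second stage. Let $g(Y_1,Y_2)$ be the number of edges of $G$ between the two cells, and let $j-i(R)$ be the level of $R\in\mathcal R$. By induction and \eqref{eq:kappa}, the number of failures is at most
\begin{equation}\label{eq:cost}
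  \kappa_j\sum_{R\in\mathcal R\setminus\{Y\}}\Psi(R)
  \;+\;\frac{8\kappa_j}{j}\sum_{R\in\mathcal R}i(R)\Psi(R)
  \;+\;g(Y_1,Y_2).
\end{equation}

We first bound the first sum. No edge between $C_1$ and $C_2$ lies inside a cube of $\mathcal R$, so the weights $w(R)$ of the cubes in this sum add up to at most $w(C)-w(Y)-g$. Since $Y$ is rich, $w(Y)\ge(80/j)w(C)$. By \eqref{eq:amgm}, the inequality $\zeta\le1/2$, and \eqref{eq:compare},
\begin{equation}\label{eq:saving}
  \sum_{R\in\mathcal R\setminus\{Y\}}\Psi(R)
  \le\left(1-\frac{w(Y)+g}{2w(C)}\right)\Psi(C)
  \le\left(1-\frac{40}{j}\right)\Psi(C)-\frac{g}{2e^4}.
\end{equation}
This holds whichever cell the maintainer gives up.

The other two terms of \eqref{eq:cost} depend only on $Y_1$ and $Y_2$. Choose these independently and uniformly among the rich cells of $C_1$ and of $C_2$. For $1\le i<s$, the cubes $R\in\mathcal R$ with $i(R)>i$ partition the two cubes of level $j-i$ that contain $Y_1$ and $Y_2$. A given cube of level $j-i$ in $C_1\cup C_2$ is one of these two with probability at most $2B^{1-i}$. Hence
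\[
  \mathbb E\sum_{R\in\mathcal R}i(R)\Psi(R)
  =\sum_{i=0}^{s-1}\mathbb E\sum_{R:\,i(R)>i}\Psi(R)
  \le\Big(1+\sum_{i\ge1}2B^{1-i}\Big)\Psi(C)\le5\Psi(C).
\]
The maximality of $s$ gives $B^{1-s}<320B^2/j$, and $\kappa_j\ge\Gamma/j^2$. So
\[
  \mathbb E\,g(Y_1,Y_2)\le(2B^{1-s})^2g\le\frac{(640B^2)^2}{j^2}\,g\le\frac{\kappa_jg}{2e^4}.
\]
Some choice of $Y_1$ and $Y_2$ therefore makes the last two terms of \eqref{eq:cost} add up to at most $\kappa_j(40\Psi(C)/j+g/(2e^4))$. The adversary uses this choice. By \eqref{eq:saving}, the total is at most $\kappa_j\Psi(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The cube $C=[0,b^h)^d$ contains $P$ and has volume at most $BN^d$. By Claim~\ref{clm:clear}, it can be cleared with at most
\[
  \kappa_h\Psi(C)\le\frac{\Gamma}{h^2}(BN^d+m)=O\!\left(\frac{N^d+m}{\log^2N}\right)
\]
failures.
\end{proof}

\section{Discussion}

Bose et al.\ \cite{bcdm} suggest that robustness may be easier to achieve for point sets that are spread evenly in higher dimensions. For durability, measured by the number of edges, it is not. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the grid in any constant dimension needs as many edges, up to a constant factor, as the worst doubling metric.

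Theorem~\ref{thm:upper} gives induced $(1+\epsilon)k$-robust spanners with $O(n\log^2n)$ edges, but we have not determined the optimal size of induced spanners against a \emph{single} attack. For $d=1$ it is $\Theta(n\log n)$.\footnote{Use the $1$-spanner of \cite{bho}. Join consecutive unharmed points by monotone paths in $G-F$, and keep exactly the vertices of these paths.} For $d\ge2$ it lies between $\Omega(n\log n)$ and $O(n\log^2n)$. Theorem~\ref{thm:lower} does restrict the possible improvements. If the set $F^+$ in an induced construction only grows as $F$ grows, then it defines a strategy for the maintainer, and $\Omega(n\log^2n)$ edges are needed. A sparser construction must sometimes rescue a harmed point when more points fail.

Finally, our bound on losses is amortized, since one failure can cause Rule~1 to abandon a large piece. For file maintenance, the amortized $O(\log^2n)$ bound can also be achieved in the worst case \cite{willard}. Are $O(n\log^2n)$ edges enough if the maintainer may abandon only $O(1)$ points in each step?

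\begin{thebibliography}{99}

\bibitem{admss} S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid. Euclidean spanners: short, thin, and lanky. In \emph{Proc.\ STOC}, 1995.

\bibitem{bcdm} P.~Bose, P.~Carmi, V.~Dujmovi\'c, and P.~Morin. Near-optimal $O(k)$-robust geometric spanners. arXiv:1812.09913, 2018.

\bibitem{bdms} P.~Bose, V.~Dujmovi\'c, P.~Morin, and M.~Smid. Robust geometric spanners. \emph{SIAM J. Comput.}, 42(4):1720--1736, 2013.

\bibitem{bho} K.~Buchin, S.~Har-Peled, and D.~Ol\'ah. A spanner for the day after. In \emph{Proc.\ SoCG}, 2019. arXiv:1811.06898.

\bibitem{bks} J.~Bul\'anek, M.~Kouck\'y, and M.~Saks. Tight lower bounds for the online labeling problem. In \emph{Proc.\ STOC}, 2012.

\bibitem{ck} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42(1):67--90, 1995.

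\bibitem{cdg} T.-H.~H. Chan, M.~Dinitz, and A.~Gupta. Spanners with slack. In \emph{Proc.\ ESA}, 2006.

\bibitem{fl} A.~Filtser and H.~Le. Locality-sensitive orderings and applications to reliable spanners. In \emph{Proc.\ STOC}, 2022. arXiv:2101.07428.

\bibitem{gonzalez} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret.\ Comput.\ Sci.}, 38:293--306, 1985.

\bibitem{hlw} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull.\ Amer.\ Math.\ Soc.}, 43(4):439--561, 2006.

\bibitem{ikr} A.~Itai, A.~G. Konheim, and M.~Rodeh. A sparse table implementation of priority queues. In \emph{Proc.\ ICALP}, 1981.

\bibitem{ns} G.~Narasimhan and M.~Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{sw} T.~Saranurak and D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{Proc.\ SODA}, 2019.

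\bibitem{willard} D.~E. Willard. Maintaining dense sequential files in a dynamic environment. In \emph{Proc.\ STOC}, 1982.

\end{thebibliography}

\end{document}
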